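\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\xv}{\mathbf{x}}\newcommand{\yv}{\mathbf{y}}\newcommand{\zv}{\mathbf{z}}
\newcommand{\uv}{\mathbf{u}}\newcommand{\vv}{\mathbf{v}}\newcommand{\wv}{\mathbf{w}}
\newcommand{\fv}{\mathbf{f}}\newcommand{\rv}{\mathbf{r}}\newcommand{\nv}{\mathbf{n}}
\newcommand{\tv}{\mathbf{t}}\newcommand{\dv}{\mathbf{d}}\newcommand{\mv}{\mathbf{m}}
\newcommand{\pv}{\mathbf{p}}\newcommand{\qv}{\mathbf{q}}\newcommand{\xiv}{\boldsymbol{\xi}}
\newcommand{\Hv}{\mathbf{H}}\newcommand{\Gv}{\mathbf{G}}\newcommand{\Iv}{\mathbf{I}}
\newcommand{\Mv}{\mathbf{M}}\newcommand{\Ov}{\mathbf{O}}\newcommand{\Bv}{\mathbf{B}}
\newcommand{\Cv}{\mathbf{C}}\newcommand{\Ev}{\mathbf{E}}\newcommand{\Pv}{\mathbf{P}}
\newcommand{\Gam}{\boldsymbol{\Gamma}}
\newcommand{\xh}{\hat{\mathbf{x}}}\newcommand{\xc}{\check{\mathbf{x}}}
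\newcommand{\xt}{\tilde{\mathbf{x}}}\newcommand{\ut}{\tilde{\mathbf{u}}}
\newcommand{\eps}{\varepsilon}\newcommand{\Sc}{\mathcal{S}}\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Tr}{\mathrm{Tr}}\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{Exact Optimality of Linear Transceivers in\\ Slow-Fading AF Half-duplex Relaying Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear minimum mean squared error (MMSE) transceivers are used in amplify-and-forward (AF) relaying as a cheap substitute for coding, and on a fixed channel they are strictly suboptimal. We show that slow fading can remove this loss entirely. The criterion is the expected MSE of a Gaussian source, and the competitors are nonlinear codes of any block length. Firstly, for a single stream over a Rayleigh first hop, we find the minimum MSE exactly whenever the second hop is stronger than the first by a sufficient constant factor. If the relay or the destination has one antenna, the minimum is attained by uncoded transmission and the linear AF transceiver, and the condition on the second hop is necessary up to the constant. Secondly, for multiple streams under shadowing, we prove that uncoded spatial multiplexing with the linear MMSE receiver is optimal among all encoders and decoders, over a direct link or through a fixed-gain AF relay, once the antenna ratios exceed a constant. These results hold at every finite SNR of at least $0$~dB, although the linear schemes miss the cut-set bound on almost every channel realization. They rest on a new dimension-free stability theorem for uncoded transmission.
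\end{abstract}

\section{Introduction}

In multiple-input multiple-output (MIMO) relaying, the amplify-and-forward (AF) matrix and the destination equalizer are commonly chosen to minimize the mean squared error (MSE) \cite{Guan}. Song and Ling \cite{Song} determined the diversity of these linear transceivers on slow-fading channels with no channel state information (CSI) at the source. They found that the MMSE design loses diversity at high rates but recovers it at low rates. A more basic question is left open by such analyses: \emph{judged by its own criterion, the MSE, how far is the linear transceiver from the best possible system?}

Linear transmission of a Gaussian source is optimal over one scalar Gaussian channel \cite{Goblick} and in certain matched networks \cite{Gastpar,Tian}. Relaying and MIMO both destroy the match. An AF relay forwards noise, and unequal eigenmodes make linear coding fall short of the Shannon bound \cite{Lee}. On a fixed channel, separate source and channel coding is therefore strictly better, and even symbol-by-symbol nonlinear maps can beat linear relaying \cite{Lipsa,Zaidi}. For slow fading, the known results concern high-SNR distortion exponents \cite{GunduzR,GunduzM} and the bound obtained by revealing the channel to the source \cite{Chen}. To the best of our knowledge, the minimum expected MSE has not been found for the Rayleigh two-hop channel, or for multi-stream Rayleigh MIMO channels, at any finite SNR.

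The closest result in spirit is due to Lu and Li \cite{Lu}, who found the exact region of linear optimality in Witsenhausen's counterexample. That problem has one scalar channel with a known gain. Here a continuum of receivers must be served by one encoder of unbounded dimension. Moreover, the linear optimum is highly degenerate: the encoder may rotate its block, or superimpose a digital layer \cite{Bross}, at little or no cost. A good encoder thus need not be close to any fixed linear map.

In the first part of the paper, we overcome this difficulty by studying the \emph{estimate} rather than the encoder. We prove that the conditional mean produced by any encoder is close, in a Gaussian Sobolev norm, to that of a linear system with suitably rotated noise. The squared distance, averaged over the fading, is at most a constant times the average excess MSE. The bound is linear and its constant does not depend on the block length.

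In the second part, we use this bound to show that whatever a nonlinear code gains against forwarded noise or unequal eigenmodes is smaller than what it loses to the fading. For a single stream, this gives the exact minimum MSE over all source, relay and destination operations when the mean MSE of the second hop is at most $c/\rho$, where $\rho$ is the SNR of the first hop. Linear AF ceases to be optimal above $C/\rho$. For multiple streams under shadowing, it shows that no encoder and decoder improve on spatial multiplexing with the linear MMSE receiver when the antenna ratios are large enough. The constants are effective, but we have not optimized them.

Our main external tools are Courtade's entropy power inequality \cite{Courtade} and Talagrand's transport inequality \cite{Talagrand}. We also borrow three devices. The orthogonal splitting of the MSE at the relay is from \cite{Wolf} and underlies the error covariance decomposition in \cite{Song}. The splitting of the relay's rate into a source part and a noise part is Oohama's \cite{Oohama}. Testing optimality by modifying a code far in the tail of the source is taken from \cite{Lu}.

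\textbf{Notations}: Vectors and matrices are in boldface. $|\cdot|$ is the Euclidean norm and $|\cdot|_*$ is the nuclear norm. For real random vectors, $\langle\uv,\vv\rangle\triangleq E[\uv^T\vv]$ and $\|\uv\|^2\triangleq E|\uv|^2$. Differential entropy $h$, mutual information $I$ and relative entropy $\KL$ are in nats. We write $g\sim\mathcal{G}(\nu)$ if $g$ has a density proportional to $g^{\nu-1}e^{-g}$. The symbols $c$ and $C$ denote positive constants that depend at most on $\nu$ and may change from line to line.

\section{System Model}

We use the two-hop half-duplex channel of \cite{Song}, with $N_S$, $N_R$ and $N_D$ antennas at the source, the relay and the destination, and without a direct link. The hops are
\[
\yv_R=\Hv\xv_S+\nv_R,\qquad \yv_D=\Gv\xv_R+\nv_D,
\]
with independent $\mathcal{CN}(0,1)$ noise entries. Each hop is used $T$ times, one after the other, to convey $N_ST$ independent $\mathcal{CN}(0,1)$ samples. The matrices $\Hv$ and $\Gv$ are independent and stay constant over the block.

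The source has no CSI, and its expected power per channel use is at most $\rho N_S$. The relay and the destination know $\Hv$ and $\Gv$. The expected relay power is at most $P_R$ for each realization. A \emph{code} consists of arbitrary measurable, possibly privately randomized, block maps at the three nodes. Its distortion is the MSE per sample, averaged over the fading. Let $D^*$ be the infimum of the distortion over all codes and all $T$.

For an SNR $\gamma>0$, we write throughout
\[
a\triangleq\frac{\gamma}{1+\gamma},\qquad \eps\triangleq\frac{1}{1+\gamma},
\]
and $a',\eps'$ denote the same functions of $\gamma'$.

\section{Linear Transceivers}

\subsection{MMSE Transceiver with a Single Stream}\label{sec:single}

Let $N_S=1$ and let $\Hv$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries. Maximum ratio combining is sufficient at the relay and gives the SNR $\gamma=\rho g$, with $g\sim\mathcal{G}(\nu)$ and $\nu=N_R$. The law of $\Gv$ is arbitrary. With $C_2(\Gv)$ the capacity of the second hop, define
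\[
\beta\triangleq e^{-C_2(\Gv)},\qquad \bar\beta\triangleq E[\beta].
\]
If $\min(N_R,N_D)=1$, then $\beta=(1+P_R\Tr(\Gv^H\Gv))^{-1}$. The MMSE transceiver combines, rescales, beamforms and applies the Wiener filter. Its distortion is
\begin{equation}\label{eq:DME}
D_{\text{ME}}\triangleq E[\eps+a\beta].
\end{equation}
On a known channel, the cut-set bound $\max(\eps,\beta)$ is achievable. It is strictly below $\eps+a\beta$ whenever $\beta<1$.

\subsection{Naive-MMSE Scheme with Multiple Streams}\label{sec:multi}

Now let $N_S$ be arbitrary and $\Hv=\sqrt{g}\,\Hv_0$. Here $g\sim\mathcal{G}(\nu)$ models shadowing, $\nu>0$ is fixed, and $\Hv_0$ and $\Gv$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries independent of $g$. With the fixed-gain relay $\xv_R=\delta\yv_R$, the end-to-end link is a Gaussian MIMO channel with SNR matrix
\begin{equation}\label{eq:Gamma}
\Gam=\rho g\,\Hv_0^H\,\delta^2\Gv^H(\Iv+\delta^2\Gv\Gv^H)^{-1}\Gv\,\Hv_0 .
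\end{equation}
That is, an input of unit power per antenna is multiplied by $\Gam^{1/2}$ and observed in white noise. The first hop alone is the point-to-point (P2P) channel $\Gam=\rho g\Hv_0^H\Hv_0$. Uncoded spatial multiplexing with the linear MMSE receiver, called the naive-MMSE scheme in \cite{Song}, has distortion
\[
D_{\text{N-ME}}\triangleq N_S^{-1}E\big[\Tr(\Iv+\Gam)^{-1}\big].
\]
On a known channel, coding achieves $\det(\Iv+\Gam)^{-1/N_S}$. This is strictly better unless $\Gam$ is a multiple of $\Iv$.

\section{Stability Analysis of Uncoded Transmission}\label{sec:stab}

Fix a source encoder. We identify complex blocks with real vectors of dimension $n=2N_ST$ and normalize, so that the source is $\xv\sim\Nc(0,\Iv)$ and the channel input $\uv$ satisfies $\|\uv\|^2\le n$. Scaling up a nonzero input can be undone at the receiver by adding noise, so we may assume $\|\uv\|^2=n$. Put $\Sc\triangleq(\xv,\uv)$.

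Consider the outputs $\yv_\gamma=\sqrt{a}\,\uv+\sqrt{\eps}\,\zv_\gamma$, with $\zv_\gamma\sim\Nc(0,\Iv)$ independent of $\Sc$. For $\gamma<\gamma'$ we couple them by
\begin{equation}\label{eq:couple}
\yv_\gamma=\sqrt{a/a'}\,\yv_{\gamma'}+\sqrt{1-a/a'}\,\zv'',\quad\text{i.e.,}\quad
\zv_\gamma=\sqrt{s}\,\zv_{\gamma'}+\sqrt{1-s}\,\zv'',\qquad s=\gamma/\gamma',
\end{equation}
where $\zv''$ is independent standard Gaussian noise. The subscript $\gamma$ is dropped when it is clear. Let $\xh_\gamma\triangleq E[\xv|\yv_\gamma]$, and define the \emph{excess MSE} and the \emph{entropy deficit} by
\[
\Delta(\gamma)\triangleq\|\xv-\xh\|^2-\eps n=an-\|\xh\|^2,\qquad
K(\gamma)\triangleq\tfrac n2\ln(2\pi e)-h(\yv)\ge0 .
\]
Since $I(\xv;\yv)\le I(\uv;\yv)=\frac n2\ln\frac1\eps-K$, we have $h(\xv|\yv)\ge\frac n2\ln(2\pi e\eps)+K$. Equivalently,
\begin{equation}\label{eq:slack}
E\,\KL\big(P_{\xv|\yv}\,\|\,\Nc(\xh,\eps\Iv)\big)+K\le\frac{\Delta}{2\eps}.
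\end{equation}
In particular $0\le\Delta\le n$.

Given $\Sc$, the estimate $\xh$ is a function of $\zv$. Write $\xh=\sum_{k\ge0}\fv_k$ for its Hermite expansion in $\zv$, where $\fv_k$ has degree $k$. Under (\ref{eq:couple}) we have $E[\xh|\Sc,\zv_{\gamma'}]=E[\xh|\yv_{\gamma'}]$, and Mehler's formula gives
\begin{equation}\label{eq:mehler}
\big\|E[\xh|\yv_{\gamma'}]\big\|^2=\sum_{k\ge0}s^k\|\fv_k\|^2 .
\end{equation}
Write $\fv_1=\Mv\zv$ with $\Mv=\Mv(\Sc)$. Let $\Ov=\Ov(\Sc)$ be an orthogonal polar factor of $\Mv$, so that $\Tr(\Ov^T\Mv)=|\Mv|_*$. Define
\[
\xc\triangleq a\xv+\sqrt{a\eps}\,\Ov\zv,\qquad \rv\triangleq\xh-\xc,\qquad
\Psi(\gamma)\triangleq\sum_{k\ge0}(k+1)\|\rv_k\|^2,
\]
where $\rv_k$ are the Hermite components of $\rv$. The vector $\Ov\zv$ is standard Gaussian and independent of $\Sc$. Hence $(\xv,\xc)$ has exactly the law of the source and its estimate in the uncoded system, and $\Psi$ is the squared Sobolev distance between the two estimates. From $\rv_0=\fv_0-a\xv$ and $\langle\xv,\fv_0\rangle=\langle\xv,\xh\rangle=an-\Delta$, we get
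\begin{equation}\label{eq:f0}
\|\fv_0\|^2=a^2n-2a\Delta+\|\rv_0\|^2 .
\end{equation}

\begin{Theorem}\label{Th:stab}
{\it Let $g\sim\mathcal{G}(\nu)$, $\rho\ge1$ and $A\triangleq\rho^{-\nu}\int_0^{4\rho}\Delta(\gamma)\gamma^{\nu-1}d\gamma$. For every $n$ and every encoder,
\begin{align}
E\big[(1+g)\big(\Delta(tg)+\Psi(tg)\big)\big]&\le C\big(1+(\rho/t)^\nu\big)A&&\text{for all }t>0,\label{eq:upper}\\
E[\Delta(tg)]&\ge cA&&\text{for }\rho/2\le t\le2\rho.\label{eq:lower}
\end{align}}
\end{Theorem}

The proof uses three lemmas, established in Appendices~\ref{App:relay}--\ref{App:point}. We say that $\vv$ is \emph{produced from} $\yv$ if it is square integrable and is the output of a channel whose only input is $\yv$. The first lemma limits what any relay can gain from a nonlinear encoder. Let
\[
\chi(y)\triangleq y\big(2+\ln(2+1/y)\big).
\]
This function is increasing and concave, and it tends to $0$ as $y\to0$.

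\begin{Lemma}\label{L:relay}
{\it If $\vv$ is produced from $\yv_\gamma$ and $0<\beta\le1$, then
\[
\|\xv-\vv\|^2+2a\beta\Big[I(\yv;\vv)-\frac n2\ln\frac1\beta\Big]\ge(\eps+a\beta)n+(1-\beta)\Delta-\chi(\beta/\eps)\Psi .
\]}
\end{Lemma}

\begin{Lemma}\label{L:epi}
{\it Let $\vv$ be produced from $\yv_\gamma$, $\gamma<\gamma'$, $0<\beta\le1$ and $\beta'\triangleq1-(a/a')(1-\beta)$. Then
\[
a'\beta'\Big[I(\yv_{\gamma'};\vv)-\frac n2\ln\frac1{\beta'}\Big]\le a\beta\Big[I(\yv_\gamma;\vv)-\frac n2\ln\frac1\beta+K(\gamma')\Big].
\]}
\end{Lemma}

The third lemma bounds $\Psi$ by the entropy deficit of a smoothed estimate. With $\xiv$ an independent standard Gaussian vector, set
\begin{equation}\label{eq:Xi}
\tau\triangleq2\min(a,\eps),\qquad \vv_\gamma\triangleq\xh+\sqrt\tau\,\xiv,\qquad
\Xi\triangleq\tfrac n2\ln\big(2\pi e(a+\tau)\big)-h(\vv_\gamma)\ge0 .
\end{equation}
As $\|\xh_\gamma\|^2$ is nondecreasing in $\gamma$, the derivative $\dot\Delta$ exists almost everywhere. For the same reason,
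\begin{equation}\label{eq:parts}
-\int\psi\,\dot\Delta\,d\gamma\le\int\dot\psi\,\Delta\,d\gamma
\end{equation}
for every smooth $\psi\ge0$ that vanishes at $0$ and $\infty$ and has an integrable derivative.

\begin{Lemma}\label{L:point}
{\it For almost every $\gamma$, $\ \Psi(\gamma)\le-24\gamma\dot\Delta(\gamma)+C\big(\Delta(\gamma)+\Delta(2\gamma)+\tau\Xi\big)$.}
\end{Lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{Th:stab}]
\textbf{(1) The range $\gamma\ge1$}: Here $\tau=2\eps$. Talagrand's inequality \cite{Talagrand} states that any law $P$ can be coupled with $\Nc(\mv,\eps\Iv)$ at mean squared distance at most $2\eps\KL(P\|\Nc(\mv,\eps\Iv))$. Applying it given $\yv$ and using (\ref{eq:slack}), we couple $\xh+\sqrt\eps\,\xiv$ with $\xv$ at mean squared distance at most $\Delta$. Add independent $\Nc(0,\eps\Iv)$ noise to both. By convexity of relative entropy, $\KL(P_{\vv_\gamma}\|\Nc(0,(1+\eps)\Iv))\le\Delta/(2\eps)$. Since $\|\vv_\gamma\|^2=(1+\eps)n-\Delta$,
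\[
\Xi\le\frac{\Delta}{2(1+\eps)}+\frac{\Delta}{2\eps},\qquad\text{and so}\qquad \tau\Xi\le2\Delta .
\]
For $t\ge1$, average Lemma~\ref{L:point} against a fixed smooth density on $[1,2]$, dilated by $t$, and use (\ref{eq:parts}). This gives a point $\gamma_t\in[t,2t]$ with
\begin{equation}\label{eq:anchor}
\Delta(\gamma_t)+\Psi(\gamma_t)\le\frac Ct\int_t^{4t}\Delta\,d\gamma .
\end{equation}

\textbf{(2) The range $\gamma<1$}: Here $\tau=2a$. With $\beta=2/3$,
\[
I(\yv_\gamma;\vv_\gamma)=\tfrac n2\ln\tfrac1\beta-\Xi,\qquad
\|\xv-\vv_\gamma/3\|^2=(\eps+a\beta)n+\tfrac59\Delta(\gamma).
\]
Take $\gamma'=\gamma_1$ from (\ref{eq:anchor}) and $\beta'$ from Lemma~\ref{L:epi}. Then $\eps'+a'\beta'=\eps+a\beta$ and $\beta'/\eps'\le3$. Apply Lemma~\ref{L:relay} at $(\gamma',\beta')$ to $\vv_\gamma/3$, and bound its bracket by Lemma~\ref{L:epi}. We obtain
\[
\tfrac43a\,\Xi\le\tfrac59\Delta(\gamma)+\tfrac43aK(\gamma')+\chi(3)\Psi(\gamma').
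\]
By (\ref{eq:slack}) and (\ref{eq:anchor}), $\tau\Xi\le\Delta(\gamma)+C\int_1^4\Delta$. Together with step (1), this shows that for almost every $\gamma>0$,
\begin{equation}\label{eq:pointwise}
\Psi(\gamma)\le-24\gamma\dot\Delta(\gamma)+C\Big(\Delta(\gamma)+\Delta(2\gamma)+\mathbf{1}_{\{\gamma<1\}}\int_1^4\Delta\Big).
\end{equation}

\textbf{(3) Extrapolation to high SNR}: Let $1\le\gamma\le\gamma'$. By (\ref{eq:mehler}) and (\ref{eq:f0}),
\[
\big\|E[\xh_\gamma|\yv_{\gamma'}]\big\|^2\le(1-s)\|\fv_0\|^2+s\,an\le(a^2/a')n+\|\rv_0\|^2 .
\]
Also $\langle\xv,E[\xh_\gamma|\yv_{\gamma'}]\rangle=an-\Delta(\gamma)$. Using $(a'/a)E[\xh_\gamma|\yv_{\gamma'}]$ as an estimate of $\xv$ at SNR $\gamma'$, we find
\[
\Delta(\gamma')\le2(a'/a)\Delta(\gamma)+(a'/a)^2\|\rv_0\|^2\le4\big(\Delta(\gamma)+\Psi(\gamma)\big).
\]
Choosing $\gamma=\gamma_\rho$ in (\ref{eq:anchor}) yields $\Delta\le CA$ on $[2\rho,\infty)$.

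\textbf{(4) Averaging}: Let $f_t$ be the density of $tg$ and $\varphi(\gamma)\triangleq(1+\gamma/t)f_t(\gamma)$. Each of $\varphi(\gamma)$, $\varphi(\gamma/2)$ and $|\frac{d}{d\gamma}(\gamma\varphi)|$ is at most
\[
\bar\varphi(\gamma)\triangleq Ct^{-\nu}\gamma^{\nu-1}e^{-\gamma/(4t)}.
\]
By (\ref{eq:pointwise}) and (\ref{eq:parts}), the left side of (\ref{eq:upper}) is at most $C\int_0^\infty\bar\varphi\,\Delta+Ct^{-\nu}\int_1^4\Delta$. The second term, and the part of the first over $[0,4\rho]$, are at most $C(\rho/t)^\nu A$. The remaining part is at most $CA$ by step (3). This proves (\ref{eq:upper}). Finally, $f_t(\gamma)\ge c\rho^{-\nu}\gamma^{\nu-1}$ on $[0,4\rho]$ when $\rho/2\le t\le2\rho$, which proves (\ref{eq:lower}).
\end{IEEEproof}

The average over the SNR cannot be dispensed with. A good digital code has $\Delta=o(n)$ at its design SNR, yet its estimate is almost a function of $\xv$, so that $\Psi$ is of order $n$. It also matters that (\ref{eq:upper}) is linear in $A$. A bound of the form $\sqrt{nA}$ would give only approximate optimality below.

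\section{Optimality Analysis of Linear Transceivers}

We begin with a single stream, where all three nodes may use arbitrary codes.

\begin{Theorem}\label{Th:relay}
{\it Consider the $1\times N_R\times N_D$ channel of Section~\ref{sec:single} with $\rho\ge1$. There is $c_0>0$, depending only on $N_R$, such that
\[
\bar\beta\le c_0/\rho\quad\Longrightarrow\quad D^*=E[\eps+a\beta].
\]
If $\min(N_R,N_D)=1$, this minimum is attained with $T=1$ by uncoded transmission and the linear MMSE transceiver. If $\min(N_R,N_D)=1$ and $\Gv\ne\mathbf{0}$ almost surely, then conversely
\[
\bar\beta>C_0/\rho\quad\Longrightarrow\quad D^*<D_{\text{ME}},\qquad\text{where}\quad C_0\triangleq1+\frac{1}{2E[g^{-1}\mathbf{1}_{\{g>1\}}]} .
\]}
\end{Theorem}

\begin{IEEEproof}
\textbf{(1) Lower-bound}: Fix a code and a channel realization. The destination's estimate $\vv$ is produced from $\yv_\gamma$, and $I(\yv_\gamma;\vv)\le TC_2(\Gv)=\frac n2\ln\frac1\beta$. Lemma~\ref{L:relay} gives
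\[
\|\xv-\vv\|^2-(\eps+a\beta)n\ge(1-\beta)\Delta(\gamma)-\chi(\beta/\eps)\Psi(\gamma).
\]
The functions $\Delta$ and $\Psi$ are determined by the source encoder, which does not know the channel. Average first over $\beta$, which is independent of $\gamma$. Concavity and $1/\eps\le\rho(1+g)$ give $E_\beta[\chi(\beta/\eps)]\le(1+g)\chi(\bar\beta\rho)$. By Theorem~\ref{Th:stab} with $t=\rho$, the distortion $D$ of the code satisfies
\[
n\big(D-E[\eps+a\beta]\big)\ge\big(c(1-\bar\beta)-C\chi(\bar\beta\rho)\big)A .
\]
The right side is nonnegative if $\bar\beta\rho\le c_0$ with $c_0$ small enough.

\textbf{(2) Achievability}: For $\min(N_R,N_D)=1$, this is (\ref{eq:DME}). In general, let the source transmit uncoded. The relay's linear estimate is i.i.d.\ Gaussian with variance $a$. A rate-distortion code followed by a channel code delivers it with MSE tending to $a\beta$ as $T\to\infty$. Bounded convergence over the fading gives $D^*\le E[\eps+a\beta]$.

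\textbf{(3) Necessity}: We change the linear scheme in one real coordinate. With $b\triangleq1-\beta$, the hops are $y_1=\sqrt a\,u_1+\sqrt\eps\,z_1$ and $y_2=\sqrt b\,u_2+\sqrt\beta\,z_2$. If $E[u_2^2]=1$, the estimate $\sqrt{ab}\,y_2$ has MSE
\begin{equation}\label{eq:linest}
1+ab-2b\sqrt a\,E[xu_2].
\end{equation}
Let $\lambda\triangleq(1+1/\rho)^{1/2}$, so that $a\lambda^2>1$ exactly when $\gamma>\rho$. Fix $t>t_2>1$, a compact set $\mathcal{K}$ of states $(\gamma,\beta)$ in $(\rho,\infty)\times(0,1)$, and $t_1\in(1,\min_{\mathcal{K}}\sqrt a\lambda)$. Let $\mathcal{A}\triangleq\{L\le x\le L+1\}$ and $q\triangleq L^2P(\mathcal{A})$, with $L\to\infty$.

The source forms $\lambda x$ on $\mathcal{A}$ and $x$ elsewhere, and normalizes to unit power. Then $E[xu_1]=1-\frac12(\lambda-1)^2q+o(q)$. Outside $\mathcal{K}$, the other nodes stay linear. By (\ref{eq:linest}), the MSE rises by $ab(\lambda-1)^2q+o(q)$.

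In $\mathcal{K}$, the relay replaces $y_1$ by $tL/\sqrt b$ when $y_1>t_1L$, and normalizes to unit power. The destination outputs $L$ when $y_2>t_2L$, and $\sqrt{ab}\,y_2$ otherwise. On $\mathcal{A}$, both thresholds are crossed with probability tending to one. Off $\mathcal{A}$, a first crossing requires a Gaussian variable of variance at most $1+o(1)$ to exceed $\min(t_1,t_2)L$. Since $P(\mathcal{A})=e^{-L^2/2+O(L)}$, such crossings contribute $o(q)$ to all second moments. Before normalization, the relay signal therefore has power $1+(t^2/b-a\lambda^2)q+o(q)$, and its correlation with $x$ is $\sqrt aE[xu_1]+(t/\sqrt b-\sqrt a\lambda)q+o(q)$. The destination's rule saves $(1-t\sqrt{ab})^2q+o(q)$ relative to (\ref{eq:linest}). Collecting terms, the MSE changes by
\[
\big[\eps(ab\lambda^2-1)+a\beta(t^2-1)\big]q+o(q).
\]
All remainders are uniform in the state.

For $\gamma>\rho$ we have $ab\lambda^2-1\le1/\rho-\beta$ and $\eps\ge1/(2\rho g)$. Also $\lambda-1\le1/(2\rho)$. As $t\downarrow1$ and $\mathcal{K}$ exhausts its range, the limit of the averaged coefficient of $q$ is thus at most
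\[
\frac1{4\rho^2}-\Big(\bar\beta-\frac1\rho\Big)\frac{E[g^{-1}\mathbf{1}_{\{g>1\}}]}{2\rho},
\]
which is negative when $\bar\beta>C_0/\rho$. Hence some choice of $t$, $\mathcal{K}$ and $L$ beats the linear scheme.
\end{IEEEproof}

Theorem~\ref{Th:relay} locates a transition at $\bar\beta\asymp1/\rho$. Below it, removing the relay noise by coding is never worth the loss of robustness. The fading of the first hop is what creates this regime: for a deterministic $\gamma$, AF is suboptimal however strong the second hop is. The second hop need not fade at all.

We turn to multiple streams. The next lemma, proved in Appendix~\ref{App:mimo}, plays the role of Lemma~\ref{L:relay}, with unequal eigenmodes in place of forwarded noise.

\begin{Lemma}\label{L:mimo}
{\it Let $\Gam$ have fixed eigenvalues in $[\gamma,\gamma']$, where $\gamma>0$, and Haar distributed eigenvectors. Put $\sigma\triangleq\gamma'/\gamma-1$. The minimum MSE of $\xv$ over this channel, averaged over the eigenvectors, is at least
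\[
\frac{n}{N_S}\Tr(\Iv+\Gam)^{-1}+\Delta(\gamma')-5\sigma(1+\sigma)\big(\Delta(\gamma)+\Psi(\gamma)\big).
\]}
\end{Lemma}

\begin{Theorem}\label{Th:mimo}
{\it For each $\nu>0$ there is $C_1$ such that, in both of the following channels of Section~\ref{sec:multi}, every source encoder and destination decoder of any block length has distortion at least $D_{\text{N-ME}}$:
\begin{itemize}
\item the P2P channel with $N_R\ge C_1N_S$ and $\bar\rho\triangleq\rho N_R\ge1$;
\item the fixed-gain AF channel (\ref{eq:Gamma}) with $N_R\ge C_1N_S$, $N_D\ge C_1N_R$ and $\bar\rho\triangleq\rho N_R\frac{\delta^2N_D}{1+\delta^2N_D}\ge1$.
\end{itemize}}
\end{Theorem}

\begin{IEEEproof}
Write $\Gam=\bar\rho g\Gam_0$. The matrix $\Gam_0$ is unitarily invariant and independent of $g$. Let $\lambda_-\le\lambda_+$ be its extreme eigenvalues and $\sigma=\lambda_+/\lambda_--1$. Apply Lemma~\ref{L:mimo} with $\gamma=\bar\rho g\lambda_-$ and $\gamma'=\bar\rho g\lambda_+$. Then average over $g$ by Theorem~\ref{Th:stab}, with $\bar\rho$ in place of $\rho$. This gives
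\[
n(D-D_{\text{N-ME}})\ge\Big(c\,P\big(\tfrac12\le\lambda_+\le2\big)-C\,E\big[\sigma(1+\sigma)(1+\lambda_-^{-\nu})\big]\Big)A .
\]
Appendix~\ref{App:eig} shows that, as $C_1\to\infty$, the probability tends to $1$ and the expectation tends to $0$, uniformly in the antenna numbers and in $\delta$. The right side is therefore nonnegative for large $C_1$.
\end{IEEEproof}

Theorem~\ref{Th:mimo} requires only a constant ratio of antennas to streams, so it is not a statement about a limit in which the eigenmodes become equal. For $N_S\ge2$, an informed source would do strictly better on almost every realization. Unlike Theorem~\ref{Th:relay}, it keeps the relay linear.

\section{Examples}

Let $\Gv$ be i.i.d.\ Rayleigh in Theorem~\ref{Th:relay}.

Take $N_R=1$ and equal powers $P_R=\rho$. Then $\bar\beta\le1/((N_D-1)\rho)$. Hence, once $N_D$ exceeds a universal constant, plain AF is optimal at \emph{every} $\rho\ge1$. This relay only normalizes its received power, yet no code with global CSI at the relay does better.

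Take $N_R=N_D=1$. Then $C_0<3.3$, and $\bar\beta\sim(\ln P_R)/P_R$ as $P_R\to\infty$. For large $\rho$, AF is optimal if $P_R\ge C\rho\ln\rho$ and is not optimal if $P_R\le c\rho\ln\rho$.

Take $N_R,N_D\ge2$. Splitting the power over the two strongest eigenmodes $\mu_1\ge\mu_2$ of $\Gv^H\Gv$ gives $P_R\bar\beta\le E[2\mu_1^{-1}(1+P_R\mu_2/2)^{-1}]\to0$. With equal powers, $D^*=E[\eps+a\beta]$ therefore holds at all sufficiently high SNRs, and the source needs no code.

\section{Conclusion}

We have shown that linear MMSE transceivers can be exactly optimal on slow-fading relay and MIMO channels, against codes of unbounded delay, although they are suboptimal on almost every realization. The mechanism is that an uninformed source pays for any nonlinearity in proportion to its size, whereas the possible reward carries a small factor. The results concern the MSE at matched bandwidth, and do not alter the outage diversity found in \cite{Song}. We have not determined the sharp constants. Multi-stream channels without shadowing, and multi-stream channels with a nonlinear relay, also remain open.

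\appendices

\section{Proof of Lemma~\ref{L:relay}}\label{App:relay}

We may assume that $\Psi$ and $I(\yv;\vv)$ are finite.

\textbf{(1) A Gaussian inequality}: Let $\bar\zv\triangleq\Ov\zv$, let $\mv=\mv(\Sc,\vv)$ be square integrable, and let $0<\theta\le1$. Define
\[
\Upsilon\triangleq E\,\KL\big(P_{\bar\zv|\Sc,\vv}\|\Nc(\mv,\theta\Iv)\big),\qquad
\qv\triangleq(1-\theta)\bar\zv-E[\mv|\Sc,\bar\zv].
\]
We claim that the Hermite components of $\qv$ satisfy
\begin{equation}\label{eq:gauss}
2\theta\Upsilon\ge\sum_{k\ge0}w_k\|\qv_k\|^2,\qquad\text{with}\quad w_k>0,\quad \frac1{w_k}\le1+k\theta\big(2+\ln(1+1/\theta)\big).
\end{equation}
For $0<s<1$, put $\bar\zv_s\triangleq\sqrt s\,\bar\zv+\sqrt{1-s}\,\xiv$ and $v_s\triangleq1-(1-\theta)s$. The same noise turns $\Nc(\mv,\theta\Iv)$ into $\Nc(\sqrt s\,\mv,v_s\Iv)$. De Bruijn's identity, applied given $(\Sc,\vv)$, yields
\[
\Upsilon\ge\int_0^1\Big\|\nabla\ln p(\bar\zv_s|\Sc,\vv)+\frac{\bar\zv_s-\sqrt s\,\mv}{v_s}\Big\|^2\frac{ds}{2s}.
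\]
Take the conditional expectation of the vector inside the norm given $(\Sc,\bar\zv_s)$. The score becomes $-\bar\zv_s$, and $\mv$ becomes $(1-\theta)\sqrt s\,\bar\zv_s-E[\qv|\Sc,\bar\zv_s]$. The linear terms cancel, leaving $\sqrt s\,E[\qv|\Sc,\bar\zv_s]/v_s$. Jensen's inequality and Mehler's formula now give the first part of (\ref{eq:gauss}), with
\[
w_k=\theta\int_0^1\frac{s^k}{v_s^2}\,ds=\int_0^\infty\frac{(1+\theta x)^{-k}}{(1+x)^2}\,dx .
\]
Thus $w_0=1$. For $k\ge1$, put $y=k\theta$ and $\ell=\ln(1+1/y)$. Since $(1+\theta x)^{-k}\ge\max(1-yx,0)$, we get $w_k\ge1-y\ell$. From $1/y\ge\ell+\ell^2/2$ we get $1-y\ell\ge\ell/(2+\ell)$. Hence $1/w_k-1\le y(2+\ell)$, which proves (\ref{eq:gauss}).

\textbf{(2) Splitting the rate}: Let $\kappa\triangleq a\beta$, and choose
\[
\theta=\frac{\beta}{\kappa+\eps}\le1,\qquad
\mv=\frac1{\sqrt{a\eps}}\Big(\frac{\eps\vv+\kappa\xv}{\kappa+\eps}-a\xv\Big).
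\]
We have $I(\yv;\vv)\ge I(\Sc,\bar\zv;\vv)\ge I(\xv;\vv)+I(\bar\zv;\vv|\Sc)$, and
\[
I(\xv;\vv)\ge\frac n2-\frac n2\ln(\kappa+\eps)-\frac{\|\xv-\vv\|^2}{2(\kappa+\eps)},\qquad
I(\bar\zv;\vv|\Sc)=\Upsilon+\frac n2-\frac n2\ln\theta-\frac{\|\bar\zv-\mv\|^2}{2\theta}.
\]
Completing the square shows that
\[
\frac{|\xv-\vv|^2}{\kappa+\eps}+\frac{|\bar\zv-\mv|^2}{\theta}=\frac{|\xc-\vv|^2}{\kappa}+\frac{|\xv-\xc|^2}{\eps},
\]
and the last term has mean $n$. Moreover, $\sqrt{a\eps}\,\qv=\frac{\eps}{\kappa+\eps}\pv$ with $\pv\triangleq(1-\beta)\xc-E[\vv|\yv]$. Combining these facts with (\ref{eq:gauss}),
\begin{equation}\label{eq:twin}
\|\xc-\vv\|^2+2\kappa\Big[I(\yv;\vv)-\frac n2\ln\frac1\beta\Big]\ge\kappa n+2\kappa\Upsilon\ge\kappa n+\frac{\eps}{\kappa+\eps}\sum_kw_k\|\pv_k\|^2 .
\end{equation}

\textbf{(3) Splitting the MSE}: By orthogonality, $\|\xv-\vv\|^2=\eps n+\Delta+\|\xc+\rv-\vv\|^2$. Since $E[\xc-\vv|\Sc,\zv]=\pv+\beta\xc$ and $2\langle\rv,\xc\rangle+\|\rv\|^2=\|\xh\|^2-an=-\Delta$,
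\[
\|\xv-\vv\|^2=\eps n+(1-\beta)\Delta+\|\xc-\vv\|^2+2\langle\rv,\pv\rangle+(1-\beta)\|\rv\|^2 .
\]
Insert (\ref{eq:twin}) and minimize over each $\pv_k$. The coefficient of $-\|\rv_k\|^2$ is
\[
\frac{\kappa+\eps}{\eps w_k}-1+\beta\le\frac\beta\eps\Big(1+k\big(2+\ln(1+1/\theta)\big)\Big)\le(k+1)\chi(\beta/\eps),
\]
where we used $\kappa/\eps+\beta=\beta/\eps$ and $1/\theta\le1+\eps/\beta$. The lemma follows.

\section{Proof of Lemma~\ref{L:epi}}\label{App:epi}

Courtade's inequality \cite[Theorem~2]{Courtade} states the following. If $\mathbf{a}$ and $\mathbf{b}$ are independent vectors in $\mathbb{R}^n$, $\mathbf{b}$ is Gaussian, and $\mathbf{a}\to\mathbf{a}+\mathbf{b}\to\vv$ is a Markov chain, then
\[
e^{\frac2n(h(\mathbf{a}+\mathbf{b})-I(\mathbf{a};\vv))}\ge e^{\frac2n(h(\mathbf{a})-I(\mathbf{a}+\mathbf{b};\vv))}+e^{\frac2nh(\mathbf{b})} .
\]
Apply it to (\ref{eq:couple}). Let $x$ be the bracket on the right side of the lemma, and $\lambda\triangleq a\beta/(a'\beta')\in(0,1]$. Using $K(\gamma)\ge0$ and the convexity of the exponential,
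\[
e^{-\frac2nI(\yv_{\gamma'};\vv)}\ge\frac a{a'}\beta e^{-2x/n}+1-\frac a{a'}=\beta'\big(\lambda e^{-2x/n}+1-\lambda\big)\ge\beta'e^{-2\lambda x/n}.
\]
Taking logarithms proves the lemma.

\section{Proof of Lemma~\ref{L:point}}\label{App:point}

\textbf{(1) The Dirichlet energy}: Let $\mathcal{D}\triangleq\sum_kk\|\fv_k\|^2$. For $\gamma'>\gamma$, (\ref{eq:mehler}) gives
\[
\sum_k(1-s^k)\|\fv_k\|^2=\big\|\xh_\gamma-E[\xh_\gamma|\yv_{\gamma'}]\big\|^2\le\|\xh_{\gamma'}-\xh_\gamma\|^2=\|\xh_{\gamma'}\|^2-\|\xh_\gamma\|^2 .
\]
Divide by $1-s$ and let $\gamma'\downarrow\gamma$. By Fatou's lemma, wherever $\dot\Delta$ exists,
\begin{equation}\label{eq:dirichlet}
\mathcal{D}\le a\eps n-\gamma\dot\Delta .
\end{equation}

\textbf{(2) The conditional covariance}: From now on, $\gamma'=2\gamma$. Put $v\triangleq a(1-a/a')=a\eps/2$, so that $4v\le\tau\le8v$. Let $\sigma_1^2\ge\dots\ge\sigma_n^2$ be the eigenvalues of the covariance matrix of $\xh=\xh_\gamma$ given $\yv_{\gamma'}$, and let $\mathcal{V}\triangleq E\sum_i\sigma_i^2$. As $\langle\xh,\xh_{\gamma'}\rangle=\|\xh\|^2$,
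\[
\mathcal{V}\le\big\|\xh-(a/a')\xh_{\gamma'}\big\|^2=vn+(2a/a'-1)\Delta(\gamma)-(a/a')^2\Delta(\gamma')\le vn+\Delta .
\]
Apply Lemma~\ref{L:epi} to $\vv_\gamma$ with $\beta=\tau/(a+\tau)$. Here $I(\yv_\gamma;\vv_\gamma)=\frac n2\ln\frac1\beta-\Xi$ and $(a+\tau)\beta'=v+\tau$. Therefore
\[
h(\vv_\gamma|\yv_{\gamma'})=h(\vv_\gamma)-I(\yv_{\gamma'};\vv_\gamma)\ge\tfrac n2\ln\big(2\pi e(v+\tau)\big)-\Xi-K(\gamma').
\]
The left side is at most $\frac12E\sum_i\ln(2\pi e(\sigma_i^2+\tau))$. Set $\zeta\triangleq2(v+\tau)(\Xi+K(\gamma'))$. By (\ref{eq:slack}) and $\tau\le4\eps'$,
\begin{equation}\label{eq:zeta}
\zeta\le3\tau\Xi+5\Delta(2\gamma).
\end{equation}
Using $x-1-\ln x\ge(\sqrt x-1)^2$ at $x=(\sigma_i^2+\tau)/(v+\tau)$, we get
\[
0\le E\sum_i\Big(\sqrt{\sigma_i^2+\tau}-\sqrt{v+\tau}\Big)^2\le\mathcal{V}-vn+\zeta\le\Delta+\zeta .
\]
Since $\tau\le8v$, each difference is at least $|\sigma_i-\sqrt v|/6$ in absolute value. Hence
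\begin{equation}\label{eq:iso}
2\mathcal{V}\ge a\eps n-2\zeta,\qquad E\sum_i(\sigma_i-\sqrt v)^2\le36(\Delta+\zeta).
\end{equation}

\textbf{(3) The Hermite components}: Let $\Theta\triangleq\mathcal{D}-a\eps n+2\zeta$. By (\ref{eq:mehler}), $\mathcal{V}=\sum_k(1-2^{-k})\|\fv_k\|^2$. With (\ref{eq:iso}), this gives
\begin{equation}\label{eq:high}
\Theta\ge\mathcal{D}-2\mathcal{V}=\sum_{k\ge2}(k-2+2^{1-k})\|\fv_k\|^2\ge\frac14\sum_{k\ge2}k\|\fv_k\|^2 .
\end{equation}
As $\rv_k=\fv_k$ for $k\ge2$, these components contribute at most $6\Theta$ to $\Psi$.

Next, $\sum_{k\ge1}\|\fv_k\|^2\ge2\mathcal{V}-\sum_{k\ge2}\|\fv_k\|^2\ge a\eps n-2\zeta-2\Theta$. By (\ref{eq:f0}),
\[
\|\rv_0\|^2=a\eps n+(2a-1)\Delta-\sum_{k\ge1}\|\fv_k\|^2\le\Delta+2\zeta+2\Theta .
\]

Finally, $\xh-E[\xh|\yv_{\gamma'}]=\Mv\zv''/\sqrt2+\dv$, where $\|\dv\|^2\le\sum_{k\ge2}\|\fv_k\|^2\le2\Theta$. Given $(\Sc,\yv_{\gamma'})$, regard each vector function of $\zv''$ as a linear map from $\mathbb{R}^n$ to $L^2$. The left side then has singular values $\sigma_i$. The first term on the right has singular values $s_i/\sqrt2$, where $s_i$ are those of $\Mv$. By Mirsky's inequality \cite{Mirsky}, the $\ell^2$ distance between the ordered singular values of two maps is at most their Hilbert--Schmidt distance. So $E\sum_i(s_i/\sqrt2-\sigma_i)^2\le2\Theta$, and with (\ref{eq:iso}),
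\[
\|\rv_1\|^2=E\sum_i\big(s_i-\sqrt{2v}\big)^2\le8\Theta+144(\Delta+\zeta).
\]
Altogether, $\Psi\le24\Theta+C(\Delta+\zeta)$. The lemma follows from (\ref{eq:dirichlet}) and (\ref{eq:zeta}).

\section{Proof of Lemma~\ref{L:mimo}}\label{App:mimo}

Regard $\Gam$ as a real symmetric operator on $\mathbb{R}^n$. Averaging any function of $\Gam$ over the eigenvectors gives a multiple of $\Iv$. The symbols $\yv$, $\Delta$ and $\Psi$ refer to the SNR $\gamma$.

\textbf{(1) A rotation known to the receiver}: Let $\Cv$ be the cross-covariance matrix of $\xv$ and $\uv$ given $\yv$. Choose an orthogonal $\hat\Ov=\hat\Ov(\yv)$ with $\Tr(\hat\Ov\Cv)=|\Cv|_*$, and define
\[
\xt\triangleq\hat\Ov(\xv-\xh),\qquad \ut\triangleq\uv-E[\uv|\yv],\qquad \wv\triangleq\ut-\xt .
\]
Then $\|\xt\|^2=\eps n+\Delta$. Comparison with the linear estimate of $\uv$ shows $\mu\triangleq\eps n-\|\ut\|^2\ge0$. Put
\[
\omega\triangleq\|\wv\|^2+\mu=2\eps n+\Delta-2E|\Cv|_* .
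\]
Differentiating Bayes' formula gives $\nabla_{\zv}\xh=\sqrt\gamma\,\Cv$. Gaussian integration by parts then gives $\Mv=\sqrt\gamma\,E[\Cv|\Sc]$, so $E|\Mv|_*\le\sqrt\gamma\,E|\Cv|_*$. Consequently,
\begin{equation}\label{eq:omega}
\|\rv\|^2=2a\eps n+(2a-1)\Delta-2\sqrt{a\eps}\,E|\Mv|_*\ge a\omega-\eps\Delta,\qquad\text{and so}\qquad a\omega\le\Delta+\Psi .
\end{equation}

\textbf{(2) An expression for the MSE}: Let $\Bv\triangleq\Gam-\gamma\Iv$, $\Ev\triangleq(\Iv+\Gam)^{-1}$ and $\eta\triangleq\eps(\gamma'-\gamma)=a\sigma$. The channel output is statistically equivalent to the pair $(\yv,\tv)$, where $\tv=\Bv\ut+\Bv^{1/2}\xiv$. Let $\dv\triangleq E[\xt|\yv,\tv]-\Ev\tv$. The minimum MSE equals $\|\xt-\Ev\tv\|^2-\|\dv\|^2$.

With $\Pv\triangleq\Ev/\eps$, we have $\xt-\Ev\tv=\Pv\xt-(\Iv-\Pv)\wv-\Ev\Bv^{1/2}\xiv$. The vectors $\xt$ and $\wv$ do not depend on the eigenvectors, and $-2\langle\xt,\wv\rangle=\Delta+\mu+\|\wv\|^2$. So the averaged minimum MSE exceeds the trace of $\Ev$ on $\mathbb{R}^n$ by
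\begin{equation}\label{eq:F}
F=\overline{p}\,\Delta+(1-\overline{p})\|\wv\|^2+\overline{p(1-p)}\,\mu-E_{\Gam}\|\dv\|^2 ,
\end{equation}
where bars denote averages over the eigenvalues $p$ of $\Pv$. The same formula for the channel $\gamma'\Iv$ gives $\Delta(\gamma')$, with $p'=\eps'/\eps$ and vectors $\tv'$, $\dv'$. Since $1-\eta\le p'\le p\le1$,
\begin{equation}\label{eq:Fdiff}
F-\Delta(\gamma')\ge-\eta\omega+\|\dv'\|^2-E_{\Gam}\|\dv\|^2 .
\end{equation}

\textbf{(3) Bounding the nonlinear gain}: Given $\yv$, compare the law of $(\xt,\tv)$ with the Gaussian law in which $\xt\sim\Nc(0,\eps\Iv)$ and $\wv=\mathbf{0}$. By (\ref{eq:slack}), the chain rule and convexity, the mean relative entropy is at most $\Delta/(2\eps)+\langle\wv,\Bv\wv\rangle/2$. The Gaussian posterior of $\xt$ is $\Nc(\Ev\tv,\Ev)$, and $\Ev\preceq\eps\Iv$. By the chain rule in the other order, the same relative entropy is at least $\|\dv\|^2/(2\eps)$. Thus
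\[
\|\dv\|^2\le\Delta+\eta\|\wv\|^2 .
\]
Now realize $\tv'=\tv+\Bv'\ut+(\Bv')^{1/2}\xiv'$, with $\Bv'\triangleq\gamma'\Iv-\Gam$ and independent noise $\xiv'$. The pair $(\yv,\tv')$ is a sufficient statistic of $(\yv,\tv,\tv')$. Since $\eps'(\Iv+\Bv'\Ev)=\Ev$,
\[
E[\dv'|\yv,\tv]=\dv-\eps'\Bv'\big(\dv+E[\wv|\yv,\tv]\big).
\]
As $\mathbf{0}\preceq\eps'\Bv'\preceq\eta\Iv$, it follows that
\[
\|\dv'\|^2\ge\|\dv\|^2-2\eta\|\dv\|\big(\|\dv\|+\|\wv\|\big)\ge\|\dv\|^2-\eta\big(3\|\dv\|^2+\|\wv\|^2\big).
\]
Substituting into (\ref{eq:Fdiff}) gives $F\ge\Delta(\gamma')-3\eta\Delta-\eta(2+3\eta)\omega$. The lemma follows from $\eta=a\sigma$ and (\ref{eq:omega}).

\section{Extreme Eigenvalues of the SNR Matrix}\label{App:eig}

Let $\mathbf{A}$ be an $N\times M$ matrix with i.i.d.\ $\mathcal{CN}(0,1)$ entries and $N\ge2M$. Let $\eta_\pm$ be the extreme eigenvalues of $\mathbf{A}^H\mathbf{A}/N$. The standard net argument \cite[Theorem~5.39]{Vershynin}, which applies equally to complex entries, gives
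\[
P\Big(\max_\pm\big|\sqrt{\eta_\pm}-1\big|>C\sqrt{M/N}+t\Big)\le2e^{-cNt^2},\qquad t\ge0 .
\]
The eigenvalues of $\mathbf{A}^H\mathbf{A}$ have joint density $Z_{M,N}^{-1}\prod_ix_i^{N-M}e^{-x_i}\prod_{i<j}(x_i-x_j)^2$, with $Z_{M,N}=\prod_{j=1}^Mj!\,(N-j)!$. If $x$ is the smallest one, then $(x_j-x)^2\le x_j^2$. Its density is therefore at most
\[
M\frac{Z_{M-1,N+1}}{Z_{M,N}}\,x^{N-M}=\binom{N}{M-1}\frac{x^{N-M}}{(N-M)!}.
\]
Hence $P(\eta_-\le t)\le(8et)^{N-M+1}$. These two bounds show that, uniformly as $N/M\to\infty$, the variables $\eta_\pm$ tend to $1$ in probability and have bounded positive and negative moments of any fixed order.

For the P2P channel, $\lambda_\pm=\eta_\pm$ with $\mathbf{A}=\Hv_0$. For the AF channel, let $\eta'_\pm$ be the corresponding quantities for $\mathbf{A}=\Gv$. The middle factor of (\ref{eq:Gamma}) is $\phi(\Gv^H\Gv)$ with $\phi(x)=\delta^2x/(1+\delta^2x)$. Since $\phi$ increases and $\phi(x)/x$ decreases,
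\[
\min(1,\eta'_-)\,\eta_-\le\lambda_-\le\lambda_+\le\max(1,\eta'_+)\,\eta_+ .
\]
In both cases $\lambda_\pm\to1$ and $\sigma\to0$ in probability, and $\sigma(1+\sigma)(1+\lambda_-^{-\nu})$ is uniformly integrable. This gives the two limits used in Theorem~\ref{Th:mimo}.

\end{document}
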